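\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}

\newcommand{\rmd}{\mathrm{d}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\be}{\mathbf{e}}
\numberwithin{equation}{section}

\title{On the finite-time bifurcations of the stochastic Chafee--Infante equation:
a proof by two energy estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
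\maketitle

\begin{abstract}
Blumenthal, Engel and Neam\c{t}u showed that the pitchfork bifurcations of the
Chafee--Infante equation remain visible under additive noise, through the finite-time
Lyapunov exponents and volume growth rates along the one-point random attractor.
We derive their theorems from two $L^2$ energy estimates. The first bounds the growth of
volumes of every dimension from above and from below, in terms of the $L^2$ norm of the
trajectory alone. The second, combined with one explicit shift of the noise, keeps this
norm small with positive probability. The proof needs no invariant cones, no spectral gap,
no Sobolev regularity of the attractor and no information on the stationary measure.
\end{abstract}

\section{Introduction}

This note concerns the \emph{Chafee--Infante equation} with additive noise on $\cO=(0,L)$,
\begin{equation}\label{eq:spde}
\begin{cases}
\rmd u=(\Delta u+\alpha u-u^3)\,\rmd t+\sqrt Q\,\rmd W_t,\\
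u(0)=u_0\in H:=L^2(\cO),\qquad u|_{\partial\cO}=0.
\end{cases}
\end{equation}
Here $\alpha\in\bR$ is a parameter and $W$ is a two-sided cylindrical Wiener process on $H$.
As in \cite{BEN}, we take $Q=(-\Delta)^{-2\beta}$ with $\beta\in(0,\frac14)$.

If the noise is switched off, the zero solution undergoes a pitchfork bifurcation at each
eigenvalue $\lambda_i=(i\pi/L)^2$ of $-\Delta$. If it is switched on, trajectories
synchronize: for every $\alpha$, the random attractor is a single point $a(\omega)$. Crauel
and Flandoli \cite{CF} discovered this effect for the scalar equation
$\rmd x=(\alpha x-x^3)\,\rmd t+\rmd W_t$. For reaction diffusion equations see
\cite{CCLR,CS}, and see \cite[Section 2]{BEN} for the present covariance.

Callaway, Doan, Lamb and Rasmussen \cite{CDLR} observed that the scalar bifurcation can still
be read off from the \emph{finite-time Lyapunov exponents} (FTLEs), which take positive
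values with positive probability once $\alpha>0$. Blumenthal, Engel and Neam\c{t}u \cite{BEN}
proved the analogue for \eqref{eq:spde}, and detected the higher eigenvalues through the growth
of volumes. Bernuzzi and Kuehn \cite{BK} carried their method over to spatially heterogeneous
equations. For small noise and $\alpha$ near the threshold, FTLEs can also be approximated by
means of amplitude equations \cite{BN,BB}. Blessing, Perkowski and Zhu \cite{BPZ} recently
determined the support of the FTLE for the $\Phi^4_2$ equation, and pointed out that in one
space dimension their support theorem approach recovers at least the first transition found
in \cite{BEN}.

\subsubsection*{Statement of results}

Our aim is a short proof of both main theorems of \cite{BEN}. Let $\varphi^t_\omega:H\to H$ be
the solution map of \eqref{eq:spde}. For $t>0$ and $k\ge1$, the top FTLE and the growth rate of
$k$-dimensional volumes along the attractor are
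\[
\Lambda_1(t;\omega)=\frac1t\log\|D_{a(\omega)}\varphi^t_\omega\|,\qquad
V_k(t;\omega)=\frac1t\log\|\wedge^kD_{a(\omega)}\varphi^t_\omega\|,
\]
with operator norms taken on $H$ and on $\wedge^kH$, respectively.

\begin{theoremA}\label{thm:A}
Let $\alpha\in\bR$.
\begin{enumerate}[(a)]
\item Almost surely, $\Lambda_1(t;\omega)\le\alpha-\lambda_1$ for every $t>0$.
\item Given $\delta,T>0$, there is an event $\cA$ with $\bP(\cA)>0$ on which
$\Lambda_1(t;\omega)\ge\alpha-\lambda_1-\delta$ for every $t\in(0,T]$.
\end{enumerate}
\end{theoremA}

Thus the FTLEs are almost surely negative if $\alpha<\lambda_1$, whereas for $\alpha>\lambda_1$
they have a positive chance of staying positive throughout any prescribed time window. Since
$\Lambda_1=V_1$, Theorem~\ref{thm:A} is the case $k=1$ of the next result.

\begin{theoremA}\label{thm:B}
Let $\alpha\in\bR$ and $k\ge1$, and put $\mu_k:=\sum_{i=1}^k(\alpha-\lambda_i)$.
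\begin{enumerate}[(a)]
\item Almost surely, $V_k(t;\omega)\le\mu_k$ for every $t>0$.
\item Given $\delta,T>0$, there is an event $\cA$ with $\bP(\cA)>0$ on which
$V_k(t;\omega)\ge\mu_k-\delta$ for every $t\in(0,T]$.
\end{enumerate}
\end{theoremA}

In \cite{BEN} the lower bounds are stated for $0<\delta\ll\mu_k$. This restriction plays no
role below.

\subsubsection*{Remarks and comments on the proof}

We keep the plan of \cite{CDLR,BEN}: hold the attractor near $0$, using the independence of
past and future noise, and compare the linearization with $e^{t(\Delta+\alpha)}$. Both halves
of the plan become simpler.
\begin{enumerate}[(a)]
\item \emph{The linearization.} In \cite{BEN} the lower bounds come from invariant cones. These
use a spectral gap and require the trajectory to be small in the supremum norm. We use instead
the energy estimate that gives the upper bound, with its centre moved. Let $\be$ be the leading
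unit eigenvector of the linearization at $0$, and let $w_t$ be its image under the linearized
flow, divided by $e^{\mu_kt}$. If $w_t$ stays within distance $1+r$ of $2\be$, then
$\|w_t\|\ge1-r$. So an upper bound on $\|w_t-2\be\|$ is enough, and completing a square gives
one that involves only the $L^2$ norm of the trajectory.

\item \emph{The attractor.} To obtain smallness in the supremum norm, \cite{BEN,BK} use that
the stationary measure is concentrated and locally positive on a Sobolev space, and then
propagate smallness in that space. The route of \cite{BPZ} passes through the supports of the
stationary measure and of the noise, and the continuity of the nonlinear and linearized solution
maps. By (a), we only need smallness in $H$. This can be reached from \emph{every} initial
condition, so the law of $a$ is irrelevant. A second energy estimate reduces the matter to the
equation without its cubic term, for which a suitable shift of the noise can be written down.
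\end{enumerate}

\begin{remark}
Most of the ingredients are classical. The upper bound is the usual volume estimate from the
dimension theory of attractors \cite[Chapter V]{Temam}, as it is in \cite{BEN}. Writing wedge
products as Slater determinants is standard in quantum mechanics. Subtracting the linear
solution is a standard device for additive noise \cite{DPZ}. Steering by a shift of the noise,
in a time too short for the nonlinearity to act, is familiar from proofs of irreducibility; see
\cite{PZ} and \cite[Chapter 7]{DPZerg}. What this note adds is the lower bound of
Proposition~\ref{prop:volume}, which allows the whole argument to take place in $H$.
\end{remark}

\subsubsection*{Structure of the paper}

Section~\ref{sec:prelim} describes the setting, lists the standard facts that we use, and states
the one property of the attractor that we need, Proposition~\ref{prop:small}.
Section~\ref{sec:proofs} contains the first energy estimate and the proofs of the theorems.
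Section~\ref{sec:outlook} comments on the scope of the method. The Appendix proves
Proposition~\ref{prop:small} by the second energy estimate.

\section{Preliminaries}\label{sec:prelim}

\subsection{Background and standard facts}

{\bf Notation.} We write $\|\cdot\|$ for spatial $L^2$ norms and the associated operator norms,
and $\langle\cdot,\cdot\rangle$ for the pairing of $H^{-1}$ with $H^1_0$. The functions
$e_i(x)=\sqrt{2/L}\,\sin(i\pi x/L)$ form an orthonormal basis of $H$ with
$-\Delta e_i=\lambda_ie_i$. We set $S(t)=e^{t(\Delta+\alpha)}$. The noise is defined on its
canonical space $(\Omega,\cF,\bP)$, with the $\bP$-preserving shifts
$\theta^t\omega=\omega(t+\cdot)-\omega(t)$. The $\sigma$-algebra generated by its increments
between times $s$ and $t$, completed by the null sets, is denoted by $\cF_s^t$.

For a time horizon $T>0$, let $\cE(\cO^k)$ be the space of all $w\in L^2(0,T;H^1_0(\cO^k))$ with
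$\partial_tw\in L^2(0,T;H^{-1}(\cO^k))$. Every such $w$ is continuous in time with values in
$L^2(\cO^k)$, the function $\|w_t\|^2$ is absolutely continuous, and
\begin{equation}\label{eq:chain}
\frac12\frac{\rmd}{\rmd t}\|w_t\|^2=\langle\partial_tw_t,w_t\rangle\quad\text{for a.e. }t;
\end{equation}
see \cite[Chapter II, Lemma 3.2]{Temam}. We write $\|\cdot\|_4$ for the norm of
$L^4((0,T)\times\cO)$, and use the separable Banach space
\[
X=C([0,T];H)\cap L^4((0,T)\times\cO),\qquad \|f\|_X=\sup_{0\le t\le T}\|f_t\|+\|f\|_4 .
\]
Because $H^1_0(\cO)\subset L^\infty(\cO)$, we have $\cE(\cO)\subset X$. In particular
$S(\cdot)u_0\in X$ for all $u_0\in H$.

\subsubsection*{The stochastic convolution}

The process $z_t=\int_0^tS(t-s)\sqrt Q\,\rmd W_s$ has continuous paths in $H$
\cite[Chapter 5]{DPZ}. The variance of $z_t(x)$ is bounded on $[0,T]\times\cO$, since
$\sum_i\lambda_i^{-1-2\beta}<\infty$. Hence $z$ is a centred Gaussian random variable in $X$.
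We use two of its properties.
\begin{enumerate}
\item[(G1)] \emph{Small balls:} $\bP(\|z\|_X<r)>0$ for every $r>0$.
\item[(G2)] \emph{Cameron--Martin theorem:} for deterministic $h\in L^2(0,T;H)$, the laws of $z$
and of $z+\int_0^\cdot S(\cdot-s)\sqrt Q\,h_s\,\rmd s$ on $X$ have the same null sets.
\end{enumerate}
For (G1), note that some ball of radius $r/2$ has positive probability, by separability. If $z$
and an independent copy $z'$ both lie in it, then $(z-z')/\sqrt2$, which has the law of $z$, has
norm less than $r$. Property (G2) holds because $W+\int_0^\cdot h_s\,\rmd s$ is a cylindrical
Wiener process on $[0,T]$ under an equivalent measure \cite[Chapter 10]{DPZ}.

\subsubsection*{Solutions and their linearization}

The definitions of $\Lambda_1$ and $V_k$ presuppose the usual well-posedness theory, see
\cite[Chapter 7]{DPZ} and \cite{Debussche}, which we recall. Equation \eqref{eq:spde} generates
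a cocycle, $\varphi^{t+s}_\omega=\varphi^t_{\theta^s\omega}\circ\varphi^s_\omega$, of
differentiable maps of $H$. The process $u_t=\varphi^t_\omega(u_0)$ is $\cF_0^t$-adapted with
paths in $X$, and
\begin{equation}\label{eq:y}
u_t=S(t)u_0+z_t+y_t,\qquad\text{where}\quad\partial_ty=(\Delta+\alpha)y-u^3,\quad y_0=0 .
\end{equation}
For $v_0\in H$, the derivative $v_t=D_{u_0}\varphi^t_\omega\,v_0$ is the solution in $C([0,T];H)$ of
\begin{equation}\label{eq:var}
\partial_tv=(\Delta+\alpha)v-3u^2v .
\end{equation}
It makes no difference whether these equations are read in the mild or the weak sense. Indeed,
by the Cauchy--Schwarz inequality, $u^3$ and $u^2v$ belong to
$L^2(0,T;L^1(\cO))\subset L^2(0,T;H^{-1}(\cO))$. Thus $y,v\in\cE(\cO)$ by the theory of the
linear heat equation.

\subsection{Properties of the attractor}

The attractor $a:\Omega\to H$ is invariant, and it is the almost sure limit of
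$\varphi^n_{\theta^{-n}\omega}(0)$ as $n\to\infty$. Consequently,
\begin{equation}\label{eq:equilibrium}
a\text{ is }\cF_{-\infty}^0\text{-measurable},\qquad
\varphi^t_\omega(a(\omega))=a(\theta^t\omega)\quad\text{a.s., for each }t\ge0 .
\end{equation}
Nothing else about $a$ will be used. We prove the theorems for every random variable satisfying
\eqref{eq:equilibrium}, so synchronization serves only to single out the trajectory of interest.

\begin{proposition}\label{prop:small}
For all $\varepsilon,T>0$, the event
\[
\cA_{\varepsilon,T}=\Big\{\omega:\ \sup_{0\le t\le T}\|\varphi^t_\omega(a(\omega))\|\le\varepsilon\Big\}
\in\cF_{-\infty}^T
\]
has positive probability.
\end{proposition}

The proof is given in Appendix~\ref{appendix}.

\section{Proofs of Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:proofs}

Both theorems rest on a pathwise estimate, which holds along every trajectory.

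\begin{proposition}\label{prop:volume}
Let $u_0\in H$ and $u_t=\varphi^t_\omega(u_0)$. For all $k\ge1$ and $t\ge0$,
\begin{equation}\label{eq:main}
1-\frac{6k}{L}\int_0^t\|u_s\|^2\,\rmd s\ \le\
e^{-\mu_kt}\,\|\wedge^kD_{u_0}\varphi^t_\omega\|\ \le\ 1 .
\end{equation}
\end{proposition}

\subsection{Background on wedge spaces}

We identify $\wedge^kH$ isometrically with the space of antisymmetric functions in $L^2(\cO^k)$
by setting
\[
(v^1\wedge\dots\wedge v^k)(x_1,\dots,x_k)=\frac1{\sqrt{k!}}\det\big[v^i(x_j)\big]_{i,j}.
\]
Such functions are called \emph{blades}, and their span is dense in $\wedge^kH$. For a bounded
operator $B$ on $H$, the operator $\wedge^kB$ applies $B$ to each factor of a blade. With
$\Delta$ now denoting the Dirichlet Laplacian on $\cO^k$, put
\[
\be=e_1\wedge\dots\wedge e_k,\qquad A=\Delta+\lambda_1+\dots+\lambda_k,\qquad
q_t(x)=3\sum_{j=1}^ku_t(x_j)^2\ \ge0 .
\]
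We record three elementary facts. First, $\|\be\|=1$,
\begin{equation}\label{eq:A}
A\be=0,\qquad\text{and}\qquad\langle Af,f\rangle\le0\quad\text{for antisymmetric }f\in H^1_0(\cO^k).
\end{equation}
To see the inequality, expand $f$ in the eigenfunctions $e_{i_1}(x_1)\cdots e_{i_k}(x_k)$. By
antisymmetry only terms with distinct indices occur, and for these
$\lambda_{i_1}+\dots+\lambda_{i_k}\ge\lambda_1+\dots+\lambda_k$.

Second, expanding the determinant along its $j$-th column shows that the integral of $\be^2$ over
all variables other than $x_j$ equals $\frac1k\sum_{i\le k}e_i(x_j)^2\le\frac2L$. Therefore
\begin{equation}\label{eq:q}
\int_{\cO^k}q_t\,\be^2\,\rmd x\le\frac{6k}{L}\|u_t\|^2 .
\end{equation}

Third, if $w_0$ is a finite linear combination of blades, then
$w_t=e^{-\mu_kt}(\wedge^kD_{u_0}\varphi^t_\omega)w_0$ belongs to $\cE(\cO^k)$ and solves
\begin{equation}\label{eq:w}
\partial_tw=Aw-qw .
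\end{equation}
This is the product rule. In detail, $w$ is a linear combination of functions
$p_t=e^{-\mu_kt}v^1_t(x_1)\cdots v^k_t(x_k)$ in which each $v^j$ solves \eqref{eq:var}. A first
derivative in space falls on one factor only, so $p\in L^2(0,T;H^1_0(\cO^k))$. The inequality
$\|\psi\|_{L^\infty}^2\le L\|\psi'\|^2$ on $H_0^1(\cO)$, applied in each variable, gives
$\int q_tf^2\le3L\|u_t\|^2\|\nabla f\|^2$ for $f\in H^1_0(\cO^k)$. Hence
$(A-q)p\in L^2(0,T;H^{-1}(\cO^k))$. Since $k\alpha-\mu_k=\lambda_1+\dots+\lambda_k$, the identity
$\partial_tp=(A-q)p$, tested against $e_{i_1}(x_1)\cdots e_{i_k}(x_k)$, is the product rule for
absolutely continuous scalar functions. These test functions span a dense subspace of
$H^1_0(\cO^k)$, and the claim follows.

\subsection{Proof of Proposition \ref{prop:volume}: one estimate for both bounds}

Let $w$ be as in \eqref{eq:w} and let $c\in\bR$. By \eqref{eq:chain} and $A\be=0$,
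\[
\frac12\frac{\rmd}{\rmd t}\|w-2c\,\be\|^2
=\big\langle A(w-2c\,\be),\,w-2c\,\be\big\rangle-\int_{\cO^k}q\,w\,(w-2c\,\be)\,\rmd x .
\]
The first term on the right is nonpositive by \eqref{eq:A}. In the second we complete the square,
$-w(w-2c\,\be)=c^2\be^2-(w-c\,\be)^2\le c^2\be^2$. As $q\ge0$, the bound \eqref{eq:q} yields
\begin{equation}\label{eq:energy}
\|w_t-2c\,\be\|^2\le\|w_0-2c\,\be\|^2+2c^2I_t,\qquad I_t:=\frac{6k}L\int_0^t\|u_s\|^2\,\rmd s .
\end{equation}

For $c=0$ this reads $\|w_t\|\le\|w_0\|$. By density, the upper bound in \eqref{eq:main} follows.

For $c=1$ and $w_0=\be$ it reads $\|w_t-2\be\|^2\le1+2I_t\le(1+I_t)^2$. Therefore
\[
\|w_t\|\ge2-\|w_t-2\be\|\ge1-I_t,
\]
which gives the lower bound in \eqref{eq:main}. \qed

\subsection{Completing the proofs}

Theorem~\ref{thm:B}(a) is the upper bound in \eqref{eq:main} with $u_0=a(\omega)$. For (b),
define $\varepsilon>0$ by $\frac{6k}L\varepsilon^2T=1-e^{-\delta T}$ and take
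$\cA=\cA_{\varepsilon,T}$. By Proposition~\ref{prop:small}, $\bP(\cA)>0$. For $\omega\in\cA$ and
$0<t\le T$, the lower bound in \eqref{eq:main} and the convexity of $t\mapsto e^{-\delta t}$ give
\[
e^{-\mu_kt}\,\|\wedge^kD_{a(\omega)}\varphi^t_\omega\|
\ \ge\ 1-\frac tT\big(1-e^{-\delta T}\big)\ \ge\ e^{-\delta t}.
\]
That is, $V_k(t;\omega)\ge\mu_k-\delta$. Taking $k=1$ proves Theorem~\ref{thm:A}. \qed

\section{Outlook}\label{sec:outlook}

We close with two comments on the scope of the argument.

\medskip
\noindent{\bf Other covariances.}
The proof uses $Q$ only through the facts that $z\in X$ and that $s\mapsto Q^{-1/2}S(s)u_0$ is
continuous in $H$ for $s>0$. It therefore applies without change to $Q=(-\Delta)^{-2\beta}$ for
every $\beta\ge0$, including space-time white noise, and to any $a$ satisfying
\eqref{eq:equilibrium}.

\medskip
\noindent{\bf Quantitative estimates and large data.}
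Proposition~\ref{prop:volume} turns any lower bound on $\bP(\cA_{\varepsilon,T})$ into a lower
bound on the probability of finite-time expansion. We have not tried to estimate this
probability. The left side of \eqref{eq:main} also carries no information once
$\int_0^t\|u_s\|^2\,\rmd s\ge L/(6k)$, so the question on large initial data raised in
\cite[Section 4]{BEN} is not addressed here.

\appendix
\section{Appendix}\label{appendix}

\subsection{Proof of Proposition \ref{prop:small}}

It is enough to treat deterministic initial data, provided that we allow one unit of time for the
solution to become small.

\begin{lemma}\label{lem:steer}
For all $u_0\in H$, $\varepsilon>0$ and $T>1$,
\[
\bP\Big(\sup_{1\le t\le T}\|\varphi^t_\omega(u_0)\|\le\varepsilon\Big)>0 .
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:small} from Lemma \ref{lem:steer}]
By \eqref{eq:equilibrium} and the cocycle property, almost surely
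$\varphi^t_{\theta^1\omega}(a(\theta^1\omega))=\varphi^{t+1}_\omega(a(\omega))$ for all $t\ge0$.
Let $\rho$ be the law of $a$. Since $\theta^1$ preserves $\bP$ and $a$ is independent of
$\cF_0^{T+1}$,
\[
\bP(\cA_{\varepsilon,T})
=\bP\Big(\sup_{1\le t\le T+1}\|\varphi^t_\omega(a(\omega))\|\le\varepsilon\Big)
=\int_H\bP\Big(\sup_{1\le t\le T+1}\|\varphi^t_\omega(u_0)\|\le\varepsilon\Big)\,\rho(\rmd u_0).
\]
The integrand is positive everywhere by Lemma~\ref{lem:steer}, hence so is the integral.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:steer}]
Put $m_t=S(t)u_0$ and $g=m+z$. Thus $g$ solves \eqref{eq:spde} without the cubic term, and $y=u-g$
in \eqref{eq:y}. Pointwise we have $-u^3y=u^3g-u^4\le g^4$, because $u^3g\le\max(u^4,g^4)$. So
\eqref{eq:chain} and \eqref{eq:y} give
\[
\frac12\frac{\rmd}{\rmd t}\|y_t\|^2\le\alpha\|y_t\|^2+\int_\cO g_t^4\,\rmd x .
\]
Since $y_0=0$, Gronwall's inequality yields
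\[
\|u_t\|\le\|g_t\|+\sqrt2\,e^{|\alpha|T}\|g\|_4^2,\qquad0\le t\le T .
\]
It therefore suffices to show that $\bP(N(g)<2r)>0$ for every $r>0$, where $N$ is the seminorm
\[
N(f)=\sup_{1\le t\le T}\|f_t\|+\|f\|_4\ \le\ \|f\|_X .
\]

Choose a smooth function $\chi:[0,T]\to[0,1]$ which equals $1$ near $0$ and vanishes on
$[\tau,T]$. As $\|m\|_4<\infty$, we can take $\tau\in(0,1)$ so small that
$N(\chi m)=\|\chi m\|_4<r$. Set
\[
h_s=\chi'(s)\,Q^{-1/2}m_s .
\]
The function $s\mapsto Q^{-1/2}m_s=(-\Delta)^\beta S(s)u_0$ is continuous in $H$ for $s>0$, and
$\chi'$ vanishes near $0$. Hence $h\in L^2(0,T;H)$. Because $S(t-s)m_s=m_t$,
\[
\int_0^tS(t-s)\sqrt Q\,h_s\,\rmd s=(\chi(t)-1)\,m_t .
\]
By (G2), the laws of $g=m+z$ and of $\chi m+z$ have the same null sets. By (G1),
\[
\bP\big(N(\chi m+z)<2r\big)\ge\bP\big(\|z\|_X<r\big)>0 .
\]
It follows that $\bP(N(g)<2r)>0$, as required.
\end{proof}

\end{document}
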